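# The sharp nuclear-norm oracle inequality by $r$ reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Koltchinskii, Lounici and Tsybakov, their sharp oracle inequality for nuclear-norm penalized trace regression. The proof uses no subdifferentials, no decomposability of the nuclear norm, no splitting of the noise or the error into blocks, and no singular value perturbation theory. It uses one observation instead: $r$ reflections turn the polar factor of any matrix into a polar factor of any given matrix of rank $r$. The result is also stronger. The constant $((1+\sqrt2)/2)^2\approx1.457$ becomes $1$, which is optimal, and the remainder term controls the whole error in nuclear norm.

## 1. Introduction

### 1.1 Setting

For real $m_1\times m_2$ matrices, write $\langle B,C\rangle=\operatorname{tr}(B^\top C)$. The nuclear, Frobenius and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$.

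We observe independent pairs $(X_i,Y_i)\in\mathbb R^{m_1\times m_2}\times\mathbb R$, $i=1,\dots,n$, with $\mathbb E(Y_i\mid X_i)=\langle X_i,A_0\rangle$. Put

$$
\|B\|_\Pi^2=\frac1n\sum_{i=1}^n\mathbb E\langle X_i,B\rangle^2,\qquad
M=\frac1n\sum_{i=1}^n\bigl(Y_iX_i-\mathbb E(Y_iX_i)\bigr),\qquad
\Delta=\|M\|_\infty .
$$

Given $\lambda>0$ and a set of matrices $\mathbb A$, let $\hat A$ be any minimizer over $\mathbb A$ of

$$
L(B)=\|B\|_\Pi^2-\Bigl\langle\frac2n\sum_{i=1}^nY_iX_i,\,B\Bigr\rangle+\lambda\|B\|_1 .
$$

As in [KLT], the expectations are assumed finite and a minimizer is assumed to exist. The bounds in terms of rank need the following condition, for some $\mu>0$.

**(C)** The set $\mathbb A$ is convex, and $\|B-B'\|_2\le\mu\|B-B'\|_\Pi$ for all $B,B'\in\mathbb A$.

**Theorem A** (Koltchinskii, Lounici and Tsybakov [KLT, Theorem 1]). *Suppose $\lambda\ge2\Delta$. For every $A\in\mathbb A$,*

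$$
\|\hat A-A_0\|_\Pi^2\le\|A-A_0\|_\Pi^2+2\lambda\|A\|_1. \tag{A1}
$$

*If (C) holds, then with $c=((1+\sqrt2)/2)^2$,*

$$
\|\hat A-A_0\|_\Pi^2\le\|A-A_0\|_\Pi^2+c\,\mu^2\lambda^2\operatorname{rank}A, \tag{A2}
$$

$$
\|\hat A-A_0\|_\Pi^2+(\lambda-2\Delta)\|P\hat AQ\|_1\le\|A-A_0\|_\Pi^2+c\,\mu^2\lambda^2\operatorname{rank}A. \tag{A3}
$$

*Here $P$ and $Q$ are the orthogonal projectors onto the orthogonal complements of the column space and the row space of $A$.*

We prove the following stronger statement.

**Theorem B.** *For every $\lambda>0$ and every $A\in\mathbb A$,*

$$
\|\hat A-A_0\|_\Pi^2+(\lambda-2\Delta)\|\hat A-A\|_1\le\|A-A_0\|_\Pi^2+2\lambda\|A\|_1. \tag{B1}
$$

*If (C) holds, then also*

$$
\|\hat A-A_0\|_\Pi^2+(\lambda-2\Delta)\|\hat A-A\|_1\le\|A-A_0\|_\Pi^2+\mu^2\lambda^2\operatorname{rank}A. \tag{B2}
$$

### 1.2 Previous proofs

Write $H=\hat A-A$ and $r=\operatorname{rank}A$.

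The original proof [KLT] uses the normal-cone optimality condition, monotonicity of subdifferentials, and Watson's description of the subdifferential of the nuclear norm. It then splits $M$ and $H$ along the singular subspaces of $A$ and estimates three terms separately. See also [K, Chapter 9].

The simplest later treatment I know is that of Bellec, Lecué and Tsybakov [BLT, Proposition 3.2 and Theorem 4.3], written for fixed design. It isolates the optimization step as a quadratic-growth inequality. It then uses decomposability,

$$
\|A+PHQ\|_1=\|A\|_1+\|PHQ\|_1 .
$$

The remaining part $H-PHQ$ of the error can have rank $2r$. In the setting of Theorem A, this route therefore gives the constant $2$ at $\lambda=2\Delta$. Recovering $c$ takes a further block estimate.

Elsener and van de Geer [EG] treat more general losses through a "triangle property" of the nuclear norm. Luu, Fadili and Chesneau [LFC] treat more general penalties through a structure theorem for subdifferentials. Both use the same splitting along the singular subspaces of $A$.

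### 1.3 What is new and what is borrowed

To my knowledge, the following are new:

1. The proof of Theorem A by reflections. All three inequalities are reduced to one noise-free matrix inequality, which is proved without splitting any matrix into blocks.
2. The bound (B2) with constant $1$, and the optimality of that constant.

The ingredients have antecedents.

- The quadratic-growth step is standard; see [BLT]. We prove it directly.
- Moving one orthonormal frame to another by successive reflections is the classical device behind Householder triangularization [H] and the Cartan–Dieudonné theorem.
- The *statement* of our lemma is known. It follows from Mirsky's inequality $\sum_j|\sigma_j(B)-\sigma_j(C)|\le\|B-C\|_1$ [M], which Oymak, Mohan, Fazel and Hassibi [OMFH] used to simplify low-rank recovery conditions. Mirsky's inequality is a deeper result, usually derived from Lidskii's theorem, and we do not use it.
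- Nuclear-norm error bounds with other constants and hypotheses appear in [BLT] and [EG].

## 2. The proof

We use the singular value decomposition (SVD), the Cauchy–Schwarz inequality, and trace duality:

$$
\langle B,C\rangle\le\|B\|_\infty\|C\|_1. \tag{1}
$$

To see (1), take an SVD $C=\sum_j s_jx_jy_j^\top$ and note that $\langle B,C\rangle=\sum_js_j\,x_j^\top By_j$. Equality holds for $B=\sum_jx_jy_j^\top$. Thus $\|C\|_1=\max_{\|B\|_\infty\le1}\langle B,C\rangle$, which also gives the triangle inequality for $\|\cdot\|_1$.

### 2.1 The defect in the triangle inequality

**Lemma.** *If $A,H\in\mathbb R^{m_1\times m_2}$ and $\operatorname{rank}A=r$, then*

$$
\|A\|_1+\|H\|_1-\|A+H\|_1\le2\sqrt r\,\|H\|_2 .
$$

For an $r$-sparse vector $a$ and a vector $h$, one would take the signs of $h$ and flip at most $r$ of them to agree with the signs of $a$. We do the same, with reflections in place of sign flips.

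*Proof.* Transposing if necessary, assume $m_1\ge m_2$. Take a thin SVD $H=U\Sigma V^\top$ with $\Sigma$ of size $m_2\times m_2$. Then $W=UV^\top$ is an isometry from $\mathbb R^{m_2}$ into $\mathbb R^{m_1}$, and $\langle W,H\rangle=\|H\|_1$. Let $A=\sum_{j=1}^r\sigma_ju_jv_j^\top$ be an SVD of $A$.

Start with $Z=W$. For $j=1,\dots,r$ in turn, if $Zv_j\ne u_j$, replace $Z$ by $(I-2ww^\top)Z$, where $w$ is the unit vector along $Zv_j-u_j$. This reflection exchanges the unit vectors $Zv_j$ and $u_j$. It fixes each earlier vector $u_i=Zv_i$, $i<j$, because that vector is orthogonal to both.

We end with an isometry $Z$ such that $Zv_j=u_j$ for all $j\le r$, so $\langle Z,A\rangle=\|A\|_1$. Each step changed $Z$ by a matrix of rank at most one. Hence $Z-W$ has rank at most $r$. Its operator norm is at most $2$, so $\|Z-W\|_2\le2\sqrt r$. By (1) and Cauchy–Schwarz,

$$
\|A+H\|_1\ge\langle Z,A+H\rangle=\|A\|_1+\|H\|_1+\langle Z-W,H\rangle\ge\|A\|_1+\|H\|_1-2\sqrt r\,\|H\|_2 .\qquad\blacksquare
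$$

### 2.2 Proof of Theorem B

Since $\mathbb E(Y_iX_i)=\mathbb E(\langle X_i,A_0\rangle X_i)$, expanding the square gives

$$
L(B)=\|B-A_0\|_\Pi^2-2\langle M,B\rangle+\lambda\|B\|_1-\|A_0\|_\Pi^2 .
$$

Fix $A\in\mathbb A$ of rank $r$, and put

$$
H=\hat A-A,\qquad D=\|A\|_1+\|H\|_1-\|\hat A\|_1 .
$$

Subtract the expressions for $L(\hat A)$ and $L(A)$, and use $\langle M,H\rangle\le\Delta\|H\|_1$. This gives

$$
\|\hat A-A_0\|_\Pi^2-\|A-A_0\|_\Pi^2+(\lambda-2\Delta)\|H\|_1\ \le\ L(\hat A)-L(A)+\lambda D. \tag{2}
$$

We have $L(\hat A)\le L(A)$ by minimality, and $D\le2\|A\|_1$ by the triangle inequality. This proves (B1).

Now assume (C). The function $L$ is the quadratic form $\|\cdot\|_\Pi^2$ plus a convex function. So for $0<t<1$,

$$
L(\hat A)\le L\bigl((1-t)\hat A+tA\bigr)\le(1-t)L(\hat A)+tL(A)-t(1-t)\|H\|_\Pi^2 .
$$

Rearranging, dividing by $t$ and letting $t\to0$ gives $L(\hat A)-L(A)\le-\|H\|_\Pi^2$. The Lemma and (C) give $D\le2\mu\sqrt r\,\|H\|_\Pi$. The right side of (2) is therefore at most

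$$
2\lambda\mu\sqrt r\,\|H\|_\Pi-\|H\|_\Pi^2\le\mu^2\lambda^2r .
$$

This proves (B2). $\blacksquare$

### 2.3 Theorem A follows

Suppose $\lambda\ge2\Delta$. Dropping the nonnegative term $(\lambda-2\Delta)\|H\|_1$ from (B1) and (B2) gives (A1) and (A2), since $c>1$.

For (A3), note that $PA=0$. So, for an SVD $H=\sum_js_jx_jy_j^\top$,

$$
\|P\hat AQ\|_1=\|PHQ\|_1\le\sum_js_j\,|Px_j|\,|Qy_j|\le\|H\|_1,
$$

where $|\cdot|$ is the Euclidean norm. Thus (B2) implies (A3), even with $1$ in place of $c$. $\blacksquare$

This completes the proof of the main theorem. Nothing in the remaining sections is needed for it.

## 3. The constant 1 is optimal

**Proposition.** *Fix $m_1,m_2$, an integer $1\le r\le\min(m_1,m_2)$, and $\lambda,\mu>0$. There is a model with $\mathbb A=\mathbb R^{m_1\times m_2}$ and $\operatorname{rank}A_0=r$ in which (C) holds, $\lambda=2\Delta$ almost surely, and with positive probability*

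$$
\|\hat A-A_0\|_\Pi^2=\mu^2\lambda^2r .
$$

*Consequently, no constant smaller than $1$ is possible in (A2), (A3) or (B2).*

*Proof.* Take $n=m_1m_2$ observations, indexed by pairs $(j,k)$, with the fixed design $X_{jk}=\mu^{-1}\sqrt n\,e_je_k^\top$. Then $\|B\|_\Pi=\mu^{-1}\|B\|_2$, so (C) holds. Let

$$
E=\sum_{j\le r}e_je_j^\top,\qquad A_0=\mu^2\lambda E,\qquad Y_{jk}=\langle X_{jk},A_0\rangle+\xi_{jk}.
$$

Set $\xi_{jj}=\varepsilon_j\mu\lambda\sqrt n/2$ for $j\le r$, where the $\varepsilon_j$ are independent uniform signs. Set all other $\xi_{jk}$ to zero. Then $M=\frac\lambda2\sum_{j\le r}\varepsilon_je_je_j^\top$, so $2\Delta=\lambda$.

With probability $2^{-r}$, all the signs equal $-1$. On this event,

$$
\frac2n\sum_{j,k}Y_{jk}X_{jk}=2\mu^{-2}A_0+2M=\lambda E .
$$

By (1),

$$
L(B)=\mu^{-2}\|B\|_2^2+\lambda\bigl(\|B\|_1-\langle E,B\rangle\bigr)\ge\mu^{-2}\|B\|_2^2 .
$$

Since $L(0)=0$, the unique minimizer is $\hat A=0$. Hence $\|\hat A-A_0\|_\Pi^2=\mu^{-2}\|A_0\|_2^2=\mu^2\lambda^2r$. The last assertion follows by taking $A=A_0$. $\blacksquare$

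## 4. Matrix completion

The matrix completion bounds in [KLT, Section 3] combine Theorem A with a separate tail bound on $\Delta$, so they inherit the improved constant. As an illustration, here is the improved form of [KLT, Theorem 4].

**Corollary.** *Let the $X_i$ be uniform on the $m_1m_2$ matrices $e_je_k^\top$, let $|Y_i|\le\eta$ almost surely, and let $\mathbb A=\mathbb R^{m_1\times m_2}$. For $t>0$, put $s=t+\log(m_1+m_2)$ and $d=\min(m_1,m_2)$. Suppose*

$$
\lambda\ge4\eta\max\Bigl\{\sqrt{\frac{s}{nd}},\ \frac{2s}{n}\Bigr\}.
$$

*Then, with probability at least $1-e^{-t}$, every matrix $A$ satisfies*

$$
\|\hat A-A_0\|_2^2\le\|A-A_0\|_2^2+m_1m_2\min\bigl\{2\lambda\|A\|_1,\ m_1m_2\lambda^2\operatorname{rank}A\bigr\}.
$$

*Proof.* Here $\|B\|_\Pi^2=\|B\|_2^2/(m_1m_2)$. By Theorem B with $\mu^2=m_1m_2$, it suffices to show that $\mathbb P(2\Delta>\lambda)\le e^{-t}$.

As in [KLT], we use the matrix Bernstein inequality [T, Theorem 1.6]. It concerns independent centered $m_1\times m_2$ matrices $G_i$ with $\|G_i\|_\infty\le R$ almost surely. If $\sum_i\mathbb EG_iG_i^\top$ and $\sum_i\mathbb EG_i^\top G_i$ both have operator norm at most $v$, then for $x>0$,

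$$
\mathbb P\Bigl(\Bigl\|\sum_iG_i\Bigr\|_\infty\ge x\Bigr)\le(m_1+m_2)\exp\Bigl(-\frac{x^2/2}{v+Rx/3}\Bigr).
$$

Take $G_i=Y_iX_i-\mathbb E(Y_iX_i)$ and $R=2\eta$. We have

$$
\mathbb EG_iG_i^\top\preceq\mathbb E(Y_i^2X_iX_i^\top)\preceq\eta^2I/m_1,
$$

and likewise $\mathbb EG_i^\top G_i\preceq\eta^2I/m_2$. So we may take $v=n\eta^2/d$.

For $x=n\lambda/2$, the hypothesis on $\lambda$ reads $x\ge2\max\{\sqrt{vs},Rs\}$. Thus $s(v+Rx/3)\le x^2/4+x^2/6\le x^2/2$, and the probability is at most $(m_1+m_2)e^{-s}=e^{-t}$. $\blacksquare$

## 5. What has been removed

The middle column below describes the argument of [BLT] carried out in the setting of Theorem A.

| Step | Original proof | Decomposability route | This proof |
|---|---|---|---|
| Optimality of $\hat A$ | Normal cone and monotone subdifferentials | Quadratic growth, via the Moreau–Rockafellar theorem | Quadratic growth, via one segment |
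| Penalty | Watson's formula and a chosen subgradient | Additivity of $\|\cdot\|_1$ on orthogonal blocks | $r$ reflections |
| Matrices split into blocks | $M$ and $H$ | $H$ | None |
| Rank that is paid for | $r$ and $2r$ | $2r$ | $r$ |
| Constant at $\lambda=2\Delta$ | $1.457\ldots$ | $2$ | $1$ (optimal) |

The shorter proof and the better constant have the same source. The earlier arguments remove from $H$ everything that touches the row space or the column space of $A$, which costs rank $2r$. A single reflection matches a right singular vector of $A$ to its left singular vector, so the total cost is rank $r$. The projectors $P$ and $Q$ enter our proof only in Section 2.3, because they occur in the statement of (A3).
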